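\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Tn}{\mathbb T^n}
\newcommand{\G}{\mathbb G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calL}{\mathcal L}
\newcommand{\DIV}{\nabla{\cdot}}
\newcommand{\dd}{\mathrm d}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\MIN}{\textup{(MIN)}}
\newcommand{\LOC}{\textup{(LOC)}}
\newcommand{\INT}{\textup{(INT)}}

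\title{Entropy-compatible regularizations of the Euler equations:\\
classification and global smooth solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which second-order regularizations of the compressible Euler
equations satisfy the local entropy inequality for all the generalized
entropies of Harten et al. No ansatz is imposed on the viscous fluxes and
the equation of state is general. The classification gives the exact
admissible range of the two coefficients of Guermond and Popov and shows
that their regularization is not the only compatible one. We also prove
that, with a suitable state-dependent viscosity, one of the compatible
regularizations has a global smooth solution for all smooth periodic data
in every dimension. For an ideal gas, a viscosity proportional to the
temperature is enough.
\end{abstract}

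\section{Introduction}
Numerical schemes for the compressible Euler equations are often modeled on
a viscous regularization. One then wants the regularization to keep the
density and the internal energy positive, to obey the minimum principle
for the specific entropy $s$ \cite{Tadmor}, and to satisfy an entropy
inequality for each generalized entropy $\rho f(s)$ \cite{Harten,HLLM}.
Fourier's law is an obstacle to the last two requirements, see \cite{HFM}
and \cite[Chap.~8]{SerreBook}. Guermond and Popov \cite{GP} introduced a
family of regularizations with a mass diffusivity $a$ and an entropy
diffusivity $d$. Their main result, \cite[Thm~4.1]{GP}, states that a
member of this family satisfies all the generalized entropy inequalities
if and only if $a=d$. (We follow the numbering of the arXiv version.) This
result has two limitations. The form of the mass and heat fluxes is
postulated, so nothing is said about other regularizations. Moreover, the
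existence of a smooth solution is assumed. Existence theorems for related
systems include smooth solutions for data near a constant state
\cite{HS}, weak solutions \cite{FV,Svard22} for versions of the models of
Brenner \cite{Brenner} and Sv\"ard \cite{Svard18}, and large classical
solutions of the Brenner--Navier--Stokes--Fourier system \cite{EEK}. We
know of no large-data regularity theorem in several dimensions for a
regularization with all the above properties. Two questions therefore
remain. Which regularizations, among all second-order ones, are compatible
with every generalized entropy? Does one of them have global smooth
solutions for arbitrary data? We address both.

The setting and the family of \cite{GP} are recalled in \S\ref{S:known}.
In \S\ref{S:general} we rewrite arbitrary viscous fluxes in variables
adapted to the entropy balance and characterize the minimum entropy
principle. The first main result is the classification,
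Theorem~\ref{T:main} in \S\ref{S:entropy}. It shows that the exact
condition on the family of \cite{GP} is
\[
(a-d)^2\Big(\frac1{c_v}-\frac1{c_p}\Big)\le
4ad\Big(\frac1{c_p}-\ell(s)\Big),
\]
where $\ell(s)$ is essentially the infimum of $1/c_p$ on the isentrope. This
reduces to $a=d$ for a polytropic gas, but not in general
(Example~\ref{E:counter}). Even for a polytropic gas, there are compatible
isotropic regularizations outside that family. The second main result is
Theorem~\ref{T:global} in \S\ref{S:global}: scalar diffusion with an
explicit Galilean invariant coefficient has global smooth solutions, so
that positivity and the entropy principles hold with no assumption on the
solution. The results and the cases left open are discussed in
\S\ref{S:discussion}. The thermodynamic identities that we need are proved
in Appendix~\ref{S:app}.

\section{Known regularizations}\label{S:known}
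\subsection{Statement of the problem}
We work on $\Tn=\R^n/\mathbb Z^n$, $n\ge1$, with nondimensional variables.
The unknown is $U=(\rho,\bm,E)$, and we set $\tau=1/\rho$, $\bu=\bm/\rho$
and $e=E/\rho-\frac12|\bu|^2$. We consider systems of the form
\begin{equation}\label{sys}
\begin{aligned}
&\partial_t\rho+\DIV\bm=\DIV\bj,\\
&\partial_t\bm+\DIV(\bu\otimes\bm)+\nabla p=\DIV\mathbb S,\\
&\partial_tE+\DIV(\bu(E+p))=\DIV\bh .
\end{aligned}
\end{equation}
A \emph{regularization} is any choice of $\bj,\mathbb S,\bh$ as smooth
functions of $(U,\nabla U)$ that vanish when $\nabla U=0$. Repeated indices
are summed, and $(\nabla\bu)_{ij}=\partial_iu_j$,
$(\DIV\mathbb S)_j=\partial_iS_{ij}$, $(\mathbb S\bu)_i=S_{ij}u_j$.

The equation of state is a smooth function $s(\tau,e)$ on an open convex
set $\calO\subset(0,\infty)\times\R$, with $\partial_es>0$ and negative
definite Hessian. These are the assumptions of \cite{GP}, where
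$\calO=(0,\infty)^2$. The temperature and the pressure are defined by
$T\dd s=\dd e+p\,\dd\tau$. A \emph{state} is a vector $U$ with
$(\tau,e)\in\calO$, and a \emph{field} is a smooth map from $\Tn$ to the
states. Let $c$ be the speed of sound, let $c_v,c_p$ be the specific heats,
and let $\theta=\partial_p\log T|_s$. The pair $(p,s)$ is a local
coordinate system on $\calO$, we have $c_p>0$, and
\begin{equation}\label{thermo}
\frac{\dd T}{T}=\theta\,\dd p+\frac{\dd s}{c_p},\qquad
\dd\tau=-\frac{\dd p}{\rho^2c^2}+T\theta\,\dd s,\qquad
\frac1{c_v}-\frac1{c_p}=\rho^2c^2T\theta^2 ;
\end{equation}
see Appendix~\ref{S:app}. By \emph{ideal gas} we mean
$s=c_v\log e+R\log\tau$ on $(0,\infty)^2$, with positive constants $c_v$
and $R$. Then $c_p=c_v+R$, and we set $\gamma=c_p/c_v$.

\subsection{The Guermond--Popov family}
In the present notation, the fluxes of \cite{GP} are
\begin{equation}\label{GP}
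\bj=a\nabla\rho,\qquad \mathbb S=\G+\bj\otimes\bu,\qquad
\bh=d\rho T\nabla s+\G\bu+\frac{E+p}{\rho}\,\bj ,
\end{equation}
where $a,d\ge0$ depend on $(\rho,e)$, and $\G=\G(\rho,e,\nabla\bu)$
satisfies $\G{:}\nabla\bu\ge0$. In \cite{GP} the stress $\G$ is mostly
taken to depend on the symmetric part of $\nabla\bu$; we do not require
this. Let $F$ be the Euler flux. The choice $a=d=\epsilon(\rho,e)$,
$\G=\epsilon\rho\nabla\bu$ gives the scalar diffusion
\begin{equation}\label{scalar}
\partial_tU+\DIV F(U)=\DIV(\epsilon\nabla U),
\end{equation}
as noted in \cite[\S5.1]{GP} for constant $\epsilon$. Indeed
$\nabla E=\rho T\nabla s+\rho(\nabla\bu)\bu+\rho^{-1}(E+p)\nabla\rho$. The
system \eqref{scalar} is invariant under Galilean boosts and fixed
rotations, because these act linearly on $U$ and preserve $(\rho,e)$.

\section{General regularization}\label{S:general}
\subsection{Entropy balance}
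Given any regularization, we define $\bv$, $\G$ and $\bk$ by the invertible
linear relations
\begin{equation}\label{vGk}
\bj=\rho(\bv-\theta\bk),\qquad \mathbb S=\G+\bj\otimes\bu,\qquad
\bh=\bk+\G\bu+\frac{E+p}{\rho}\,\bj .
\end{equation}
This is a change of notation and not an assumption. We set $\bw=\bj/\rho$
and $D=\partial_t+(\bu-\bw){\cdot}\nabla$. By the mass equation,
$\rho D\psi=\partial_t(\rho\psi)+\DIV((\bm-\bj)\psi)$ for every $\psi$.

\begin{lemma}\label{L:balance}
Smooth solutions of \eqref{sys} satisfy
\begin{equation}\label{R}
\rho TDs=\calR:=\DIV\bk+(\bv-\theta\bk){\cdot}\nabla p+\G{:}\nabla\bu .
\end{equation}
For every $f$ of class $C^2$ they also satisfy
\begin{gather}
\partial_t(\rho f(s))+\DIV\Big(\rho\bu f(s)-f(s)\bj-\frac{f'(s)}{T}\bk\Big)
=P_f,\label{balance}\\
P_f:=\frac{f'(s)}{T}\big(\bv{\cdot}\nabla p+\G{:}\nabla\bu\big)
+\frac1T\Big(\frac{f'(s)}{c_p}-f''(s)\Big)\bk{\cdot}\nabla s .\label{Pf}
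\end{gather}
\end{lemma}
\begin{proof}
The system \eqref{sys} can be written
\begin{equation}\label{lagr}
\rho D\tau=\DIV(\bu-\bw),\quad \rho D\bu=\DIV\G-\nabla p,\quad
\rho D\big(e+\tfrac12|\bu|^2\big)=\DIV\big(\bk+\G\bu-p(\bu-\bw)\big).
\end{equation}
Inserting this in $TDs=D(e+\frac12|\bu|^2)-\bu{\cdot}D\bu+pD\tau$ gives
\eqref{R}. Now multiply \eqref{R} by $f'/T$ and use
$-T\nabla(f'/T)=f'\theta\nabla p+(f'/c_p-f'')\nabla s$, which follows from
\eqref{thermo}.
\end{proof}

The diffusive flux in \eqref{balance} is the standard one: it is the
differential of $\rho f(s)$ applied to $(\bj,\mathbb S,\bh)$. For
\eqref{GP} it equals $af(s)\nabla\rho+d\rho\nabla f(s)$, as in
\cite[Thm~4.1]{GP}.

Two classes of fluxes deserve explicit statements. Let
$z=(z_0,\dots,z_n)=(p,\bu)$, and let $Y=(\bv,\G)$, so that
$Y{:}\nabla z=\bv{\cdot}\nabla p+\G{:}\nabla\bu$. The indices $i,j$ run
from $1$ to $n$, and $q,r$ run from $0$ to $n$. The regularization is
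\emph{linear} if
\begin{equation}\label{linear}
k_i=K_{ij}\partial_js+N^q_{ij}\partial_jz_q,\qquad
Y_{iq}=L^q_{ij}\partial_js+M^{qr}_{ij}\partial_jz_r ,
\end{equation}
with arbitrary smooth coefficients depending on the state. We write
$K\ge0$ if $K\xi{\cdot}\xi\ge0$ for all $\xi$, and $M\ge0$ if $MX{:}X\ge0$
for all $X$; no symmetry is implied. The regularization is \emph{isotropic}
if
\begin{equation}\label{iso}
\bv=\alpha\nabla p+\beta\nabla s,\qquad \bk=\nu\nabla p+\kappa\nabla s,\qquad
\G=\G(\rho,e,\nabla\bu),
\end{equation}
where the scalars $\alpha,\beta,\nu,\kappa$ depend on $(\rho,e)$. Here $\G$
may be nonlinear.

All linear fluxes that are covariant under boosts and under $O(n)$ have the
form \eqref{iso}. Indeed, boosts exclude a dependence of the coefficients
on $\bu$, the reflection $x\mapsto-x$ separates $\nabla\bu$ from
$(\nabla p,\nabla s)$, and a matrix commuting with $O(n)$ is scalar. By
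\eqref{thermo}, the family \eqref{GP} is isotropic, with
\begin{equation}\label{GPcoef}
\alpha=\frac{a}{\rho c^2},\qquad \beta=(d-a)\rho T\theta,\qquad
\nu=0,\qquad \kappa=d\rho T .
\end{equation}

\subsection{Minimum entropy principle}
We state compatibility properties for fields, with time derivatives
computed from \eqref{sys}. In this way they do not depend on the
solvability of the Cauchy problem. A property that holds for all fields
holds along all smooth solutions. If it fails for one field, then it fails
for any smooth solution starting from that field. The first property is:
\begin{itemize}
\item[] \MIN\ For every field, $\partial_ts\ge0$ (equivalently
$\calR\ge0$) at each point where $s$ attains its minimum.
\end{itemize}
If $\psi(x,t)$ is smooth, then $t\mapsto\min_x\psi$ is locally Lipschitz,
and its derivative, where it exists, equals $\partial_t\psi$ at any
minimizer. The same is true of the maximum. Thus \MIN\ implies that
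$\min_xs$ is nondecreasing along smooth solutions.

For a linear regularization we define the quadratic form
\begin{equation}\label{Q}
Q(z,s;X)=MX{:}X+T\,\partial_{z_r}\big(N^q_{ij}/T\big)X_{ir}X_{jq},
\end{equation}
where the derivative is taken in the coordinates $(z,s)$. The next result
is a multidimensional version, for the sets $\{s\ge\sigma\}$, of the
conditions for invariant regions of Chueh, Conley and Smoller \cite{CCS}.

\begin{theorem}[Minimum entropy principle]\label{T:min}
\textup{(i)} A linear regularization satisfies \MIN\ if and only if, at
every state, $K\ge0$, $N^q_{ij}=-N^q_{ji}$ and $Q\ge0$.

\textup{(ii)} An isotropic regularization satisfies \MIN\ if and only if
$\nu=0$, $\kappa\ge0$, $\alpha\ge0$ and $\G{:}\nabla\bu\ge0$ identically.
\end{theorem}
\begin{proof}
At a point where $\nabla s=0$, formula \eqref{R} gives, in the two cases,
\begin{align*}
\calR&=K_{ij}\partial_{ij}s+N^q_{ij}\partial_{ij}z_q+Q(z,s;\nabla z),\\
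\calR&=\kappa\Delta s+\nu\Delta p
+\big(\alpha+T\partial_p(\nu/T)\big)|\nabla p|^2+\G{:}\nabla\bu .
\end{align*}
Since $\nabla^2s\ge0$ at a minimum, the conditions are sufficient.
Conversely, the state, $\nabla z$, $\nabla^2z$ and $\nabla^2s\ge0$ can be
prescribed arbitrarily at a global minimum of $s$. To see this, add to a
constant state the corresponding Taylor polynomials of $z$ and $s$,
multiplied by a nonnegative cutoff with small support. Varying $\nabla^2z$
shows that $N$ is antisymmetric, or that $\nu\equiv0$. Each remaining term
can then be isolated by setting the other derivatives to zero.
\end{proof}

\section{Entropy inequalities}\label{S:entropy}
\subsection{Generalized entropies}
Following \cite{HLLM,GP}, we call $\rho f(s)$ a \emph{generalized entropy}
if $f$ is of class $C^2$ on the interval $s(\calO)$ and
\begin{equation}\label{gen}
f'(s)>0,\qquad f''(s)<f'(s)/c_p\qquad\text{at every point of }\calO .
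\end{equation}
We distinguish two notions of compatibility.
\begin{itemize}
\item[] \LOC\ $P_f\ge0$ pointwise, for every field and every generalized
entropy.
\item[] \INT\ $\frac{\dd}{\dd t}\int_{\Tn}\rho f(s)=\int_{\Tn}P_f\ge0$, for
every field and every generalized entropy.
\end{itemize}
The first is the notion used in \cite{GP}. The second is weaker, and it
follows from local entropy inequalities with any entropy fluxes whatsoever.

In \eqref{gen}, $f$ depends on $s$ alone whereas $c_p$ may vary along an
isentrope. We measure this variation by
\begin{equation}\label{lambda}
\ell(\sigma)=\lim_{\delta\downarrow0}\,
\inf\big\{1/c_p(\tau,e):\ |s(\tau,e)-\sigma|<\delta\big\},\qquad
\lambda=\frac1{c_p}-\ell(s).
\end{equation}
Then $0\le\lambda\le1/c_p$, and $\lambda\equiv0$ if $c_p$ is a continuous
function of $s$ alone.

\begin{lemma}\label{L:range}
At a given state, the closure of the set of values taken by
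$1/c_p-f''/f'$, as $\rho f(s)$ runs over the generalized entropies, is
$[\lambda,\infty)$.
\end{lemma}
\begin{proof}
The quotients $h=f''/f'$ are exactly the continuous functions such that
$h(s)<1/c_p$ on $\calO$. By continuity, any such $h$ satisfies $h\le\ell$.
Conversely, let $y<\ell(\sigma)$. There is $\delta>0$ such that $1/c_p>y$
whenever $|s-\sigma|<\delta$. Take a continuous $h$ with $h(\sigma)=y$,
$h\le\max(y,0)$ everywhere, and $h\le0$ outside
$(\sigma-\delta,\sigma+\delta)$. Since $c_p>0$, this $h$ is admissible.
\end{proof}

\begin{theorem}[Classification]\label{T:main}
Consider an arbitrary equation of state and an arbitrary regularization, as
in \S\ref{S:known}.
\begin{enumerate}
\item[\textup{(i)}] \LOC\ holds if and only if, for all values of
$(U,\nabla U)$,
\begin{equation}\label{two}
\bk{\cdot}\nabla s\ge0\qquad\text{and}\qquad
\bv{\cdot}\nabla p+\G{:}\nabla\bu+\lambda\,\bk{\cdot}\nabla s\ge0 .
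\end{equation}
\item[\textup{(ii)}] \INT\ implies \MIN, and it implies \eqref{two}
whenever $\nabla U$ has rank one. In particular \INT\ and \LOC\ are
equivalent if $n=1$.
\item[\textup{(iii)}] A linear regularization satisfies \LOC\ if and only
if $N=0$, $K\ge0$, $M\ge0$, and
\begin{equation}\label{cross}
\big((L\xi){:}X\big)^2\le4\lambda\,(K\xi{\cdot}\xi)\,(MX{:}X)
\qquad\text{for all }\xi,\ X .
\end{equation}
\item[\textup{(iv)}] For an isotropic regularization, \INT\ and \LOC\ are
equivalent, and they hold if and only if
\begin{equation}\label{isocond}
\nu=0,\qquad \kappa\ge0,\qquad \alpha\ge0,\qquad \G{:}\nabla\bu\ge0,\qquad
\beta^2\le4\lambda\alpha\kappa .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We have $P_f=\frac{f'}{T}(Y{:}\nabla z+y\,\bk{\cdot}\nabla s)$ with
$y=1/c_p-f''/f'$. By Lemma~\ref{L:range}, at a given $(U,\nabla U)$ this is
nonnegative for all generalized entropies if and only if the expression in
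parentheses is nonnegative for all $y\ge\lambda$. This is \eqref{two}.
Every value of $(U,\nabla U)$ is attained by some field, so (i) follows.

(ii) We first prove \MIN, by the method of Tadmor \cite{Tadmor} of using
entropies that concentrate on low values of $s$. Suppose that $s$ attains
its minimum at $x_0$ and that $\calR(x_0)<0$. Keep $\tau$ and $\bu$, and
add to $s$ a small smooth function that is positive away from $x_0$ and
vanishes to fourth order at $x_0$. This does not change $\calR(x_0)$, and
it makes $x_0$ the only minimizer. For $\Lambda>0$, the function
$f(s)=-\exp(-\Lambda s)$ satisfies \eqref{gen}, and
\[
\int_{\Tn}P_f=\Lambda\int_{\Tn}\exp(-\Lambda s)\,\calR/T .
\]
The weight concentrates at $x_0$ as $\Lambda\to\infty$, so the integral
becomes negative. This contradicts \INT.

Next fix a generalized entropy, a state $U_0$, and a gradient
$\xi\otimes V$, with $\xi\in\R^n\setminus\{0\}$ and $V\in\R^{n+2}$. We
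claim that $P_f(U_0,\xi\otimes V)\ge0$. By continuity, and after rescaling
$V$, we may assume that $\xi\in\mathbb Z^n$. Let $y_\delta$ be the
$1$-periodic function with $y_\delta(0)=0$, with slope $1$ on $(0,\delta)$
and slope $-\delta/(1-\delta)$ on $(\delta,1)$. For small $\delta$,
mollification and dominated convergence show that \INT\ applies to the
Lipschitz map $U=U_0+y_\delta(x{\cdot}\xi)V$. The fluxes vanish at zero
gradient, so $P_f=O(|\nabla U|^2)$. Hence
\[
0\le\int_{\Tn}P_f=\delta\big(P_f(U_0,\xi\otimes V)+o(1)\big)+O(\delta^2).
\]
This proves the claim, and \eqref{two} follows as in (i).

(iii) Put $\xi=\nabla s$ and $X=\nabla z$. The first inequality in
\eqref{two} is $K\xi{\cdot}\xi+(NX){\cdot}\xi\ge0$. It holds for all
$\xi,X$ if and only if $N=0$ and $K\ge0$. The second inequality then reads
$MX{:}X+(L\xi){:}X+\lambda K\xi{\cdot}\xi\ge0$. Replacing $\xi$ by $y\xi$,
$y\in\R$, we see that it is equivalent to $M\ge0$ together with
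\eqref{cross}.

(iv) Assume \INT. By (ii) and Theorem~\ref{T:min}, the first four
conditions in \eqref{isocond} hold. Apply \eqref{two} to the rank-one
gradient $\nabla\bu=0$, $\nabla p=y_1\xi$, $\nabla s=y_2\xi$. This gives
$\alpha y_1^2+\beta y_1y_2+\lambda\kappa y_2^2\ge0$ for all $y_1,y_2$,
hence $\beta^2\le4\lambda\alpha\kappa$. Conversely, \eqref{isocond} implies
\eqref{two}, hence \LOC, hence \INT.
\end{proof}

\begin{remark}
The rank-one condition in (ii) is of Legendre--Hadamard type. For viscous
systems that dissipate one given entropy, see Serre \cite{Serre10}. What is
new here comes from using the whole family \eqref{gen}. For instance, when
$\lambda=0$, part (iii) says that $N=L=0$. Then $\bk$ depends on no
gradient other than $\nabla s$, and $(\bv,\G)$ does not depend on
$\nabla s$.
\end{remark}

\begin{corollary}\label{C:GP}
For the family \eqref{GP}, each of \LOC\ and \INT\ is equivalent to
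\begin{equation}\label{sharp}
(a-d)^2\Big(\frac1{c_v}-\frac1{c_p}\Big)\le4ad\,\lambda
\qquad\text{on }\calO .
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{GPcoef}, the inequality $\beta^2\le4\lambda\alpha\kappa$ is
$(a-d)^2\rho^2c^2T\theta^2\le4ad\lambda$. Use the last identity in
\eqref{thermo}.
\end{proof}

So $a=d$ is always sufficient, as proved in \cite{GP}. It is forced by
\eqref{sharp} exactly at the states where $\lambda=0$ and $c_p\ne c_v$.
This covers the ideal gas, but not every equation of state.

\begin{example}\label{E:counter}
Let $\calO=(0,\infty)^2$, $e=T+\frac12T^2$ and $s=\log(\tau T)+T$. Then
$p=\rho T$, $c_v=1+T$ and $c_p=2+T$, and the assumptions of \cite{GP} hold.
The temperature takes all positive values on each isentrope, so $\ell=0$
and \eqref{sharp} becomes $(a-d)^2\le4ad(1+T)$. Positive constants $a,d$
therefore satisfy all the generalized entropy inequalities if and only if
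\[
3-2\sqrt2\le a/d\le3+2\sqrt2 .
\]
Thus the necessity part of \cite[Thm~4.1]{GP} is false for this gas. Its
proof uses a function $f$ obtained by solving a differential equation at
one fixed density, and such an $f$ need not satisfy \eqref{gen} at other
densities.
\end{example}

\subsection{Ideal gas}
For an ideal gas we can characterize the weaker property \INT\ for all
linear regularizations, with no symmetry assumption. Here $(z,s)$ are
global coordinates, $\lambda=0$, and $1/T=\omega(p)\exp(-s/c_p)$, where
$\omega$ is a positive multiple of $p^{-R/c_p}$. With $Q$ as in \eqref{Q},
we set $B^q_{ij}=\omega(\partial_sN^q_{ij}-L^q_{ij})$ and
\[
H(z,s,\sigma;X)=\omega\,Q(z,s;X)
+\int_s^\sigma\partial_{z_r}B^q_{ij}(z,\sigma')X_{ir}X_{jq}\,\dd\sigma' .
\]

\begin{theorem}\label{T:ideal}
For an ideal gas, a linear regularization satisfies \INT\ if and only if
$K\ge0$, the tensors $N^q_{ij}$ and $L^q_{ij}$ are antisymmetric in
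$(i,j)$, and $H(z,s,\sigma;X)\ge0$ for all $z$, all $X$ and all
$s\le\sigma$.
\end{theorem}
\begin{proof}
Set $\phi(s)=f'(s)\exp(-s/c_p)$. Then \eqref{gen} means that $\phi>0$ and
$\phi'<0$, and we have $\int P_f=\int\phi(s)\,\omega\calR$. Adding a small
multiple of $\exp(-s)$ shows that \INT\ is equivalent to the nonnegativity
of this integral for all $\phi\in C^1$ with $\phi\ge0$ and $\phi'\le0$.

If \INT\ holds, then $K\ge0$ and $N$ is antisymmetric, by
Theorems~\ref{T:main}(ii) and~\ref{T:min}. The second inequality in
\eqref{two}, with $\nabla z=\xi\otimes\zeta$ and $\nabla s=y\xi$, shows
that $yL^q_{ij}\xi_i\xi_j\zeta_q$ is bounded below as $y$ varies in $\R$.
So $L$ is antisymmetric too. We may therefore assume these three properties
in both directions of the proof.

Since $\nabla\omega=-\theta\omega\nabla p$, formula \eqref{R} and
antisymmetry give
\[
\omega\calR=\DIV(\omega\bk)+\omega Y{:}\nabla z
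=\DIV(\omega K\nabla s)+\omega Q(z,s;\nabla z)
+B^q_{ij}\,\partial_is\,\partial_jz_q .
\]
Fix $\sigma\ge\max s$ and put
$A^q_{ij}(z,s)=\int_s^\sigma\phi(\sigma')B^q_{ij}(z,\sigma')\dd\sigma'$.
This tensor is antisymmetric, so
\[
\partial_i\big(A^q_{ij}\partial_jz_q\big)
=-\phi(s)B^q_{ij}\,\partial_is\,\partial_jz_q
+\int_s^\sigma\phi(\sigma')\,\partial_{\sigma'}H(z,s,\sigma';\nabla z)
\,\dd\sigma' .
\]
We combine the last two formulas, integrate over $\Tn$, and integrate by
parts in $\sigma'$. Because $H(z,s,s;\cdot)=\omega Q$, the result is
\begin{multline}\label{rep}
\int_{\Tn}\phi(s)\,\omega\calR=\int_{\Tn}\Big(
-\phi'(s)\,\omega K\nabla s{\cdot}\nabla s
+\phi(\sigma)H(z,s,\sigma;\nabla z)\\
-\int_s^\sigma\phi'(\sigma')H(z,s,\sigma';\nabla z)\,\dd\sigma'\Big).
\end{multline}
If $H\ge0$, all three terms are nonnegative, and \INT\ holds.

Conversely, assume \INT. Fix $\sigma$ and a smooth $z$, and let
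$s=\sigma-\psi^2$ with $\psi$ smooth. Let $\eta$ be smooth and
nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Take $\phi(s)=\eta((\sigma-s)/\delta)$ in \eqref{rep}. The second term
vanishes. Since $|\nabla s|^2=4\psi^2|\nabla\psi|^2$, the first term is
bounded by a constant times the indicator function of
$\{0<\psi^2<\delta\}$. In the third term, $-\phi'$ is a probability density
on $[\sigma-\delta,\sigma]$. Letting $\delta\to0$ gives
\[
\int_{\{\psi\ne0\}}H(z,\sigma-\psi^2,\sigma;\nabla z)\ge0 .
\]
Given $s_1<\sigma$ and a ball $\Omega$, let $\psi$ vanish outside $\Omega$
and converge boundedly to $\sqrt{\sigma-s_1}$ in $\Omega$. We obtain
$\int_\Omega H(z,s_1,\sigma;\nabla z)\ge0$. The ball and the function $z$
are arbitrary, so $H\ge0$ for $s_1<\sigma$, and by continuity for
$s_1=\sigma$.
\end{proof}

\begin{remark}
If $N$ and $L$ are symmetric in $(i,j)$, then both \INT\ and \LOC\ reduce
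to $N=L=0$, $K\ge0$, $M\ge0$. In general the two properties differ. For
$n=2$, adding $(-\partial_2s,\partial_1s)$ to $\bv$ leaves $H$ unchanged,
so it preserves \INT. If \LOC\ held before this change, it fails
afterwards, because $L\ne0$.
\end{remark}

\section{Positivity and global smooth solutions}\label{S:global}
We now study the scalar diffusion \eqref{scalar}, where
$\epsilon(\rho,e)$ is smooth and positive. It satisfies \LOC\ and \MIN\ by
Corollary~\ref{C:GP} and Theorem~\ref{T:min}. The system is parabolic with
scalar principal part. Hence every field is the initial value of a unique
smooth solution on a maximal interval $[0,t_*)$; see
\cite[Chap.~15]{Taylor}.

\subsection{General equation of state}
We need the boundary of $\calO$ to lie at the bottom of the entropy range:
\begin{equation}\label{H}
\calO\subset(0,\infty)^2,\quad\text{and}\quad
\{(\tau,e)\in\calO:\ s\ge\sigma\}\ \text{is closed in $\R^2$ for every }
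\sigma\in s(\calO).
\end{equation}
This holds for the ideal gas and for Example~\ref{E:counter}. We define
\begin{equation}\label{chi}
\chi=\frac{T}{\tau+e}\Big(c^2+\frac{\tau^2(1+p^2)}{\tau+e}\Big),\qquad
\vartheta=\begin{cases}1&\text{if $c_p$ is bounded on $\calO$},\\
1+|s|&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}[Global smooth solutions]\label{T:global}
Let $n\ge1$ and assume \eqref{H}. If a maximal smooth solution of
\eqref{scalar} has $t_*<\infty$, then
\begin{equation}\label{crit}
\int_0^{t_*}\max_{\Tn}\frac{\vartheta\chi}{\epsilon}\,\dd t=\infty .
\end{equation}
In particular, suppose that $\epsilon\ge\epsilon_0\vartheta\chi$ on $\calO$
for some $\epsilon_0>0$. Then every field, of any size, is the initial
value of a unique smooth solution on $\Tn\times[0,\infty)$. On bounded time
intervals, $\rho$ and $e$ stay between positive constants. The function
$\min_xs$ is nondecreasing, and all the generalized entropy inequalities
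hold.
\end{theorem}

The proof uses the maximum principle for convex sets, in the spirit of
\cite{Weinberger,CCS}. The difference is that our sets are not invariant.
They expand, and the entropy production controls the rate of expansion.

\begin{proof}
Assume that $t_*<\infty$ and that the integral in \eqref{crit} is finite.
Below, $C$ denotes constants that do not depend on $t<t_*$.

\emph{Step 1: a concave function.} By \MIN, $s\ge s_0:=\min_xs(\cdot,0)$.
Let $g(s)=\exp(s/\sup_\calO c_p)$ if $c_p$ is bounded, and let
$g(s)=1+s-s_0$ otherwise. In both cases $g'>0$ and $g''\le g'/c_p$. Along
the solution we have $g>0$ and $g/g'\le C\vartheta$. By \eqref{hess},
$g(s(\tau,e))$ is concave on the convex set $\calO$. It thus lies below one
of its tangent planes, and
\begin{equation}\label{sublinear}
g(s)\le C(1+\tau+e).
\end{equation}

\emph{Step 2: two equations.} Let
$\calL\psi=\rho D\psi-\DIV(\epsilon\rho\nabla\psi)$, and set
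\[
Z=\tau+e+\tfrac12|\bu|^2,\qquad
\Xi=|\nabla\bu|^2+\frac{|\nabla p|^2}{\rho^2c^2}.
\]
For \eqref{scalar} we have
\[
\bw=-\epsilon\rho\nabla\tau,\qquad \bk=\epsilon\rho T\nabla s,\qquad
\G=\epsilon\rho\nabla\bu,\qquad \bv=\frac{\epsilon\nabla p}{\rho c^2}.
\]
In particular
$\bk+\G\bu+p\bw=\epsilon\rho\nabla(e+\frac12|\bu|^2)$ and
$g'\bk/T=\epsilon\rho\nabla g(s)$. So \eqref{lagr} and \eqref{balance} give
\begin{equation}\label{LZ}
\calL Z=(1-p)\DIV\bu-\bu{\cdot}\nabla p,\qquad
\calL g(s)=P_g\ge\frac{\epsilon\rho g'}{T}\,\Xi .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\tau|\calL Z|\le W\,\Xi^{1/2},\qquad W^2:=n\tau^2(1-p)^2+c^2|\bu|^2 .
\end{equation}

\emph{Step 3: the maximum principle.} Let $\Phi=Z^2/g(s)$. At a spatial
maximum of $\Phi$ we have $\nabla\Phi=0$ and
$\calL\Phi\ge\rho\,\partial_t\Phi$. At such a point,
\[
g\rho\,\partial_t\Phi+\Phi\,\calL g\le\calL(\Phi g)=\calL(Z^2)
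=2Z\calL Z-2\epsilon\rho|\nabla Z|^2\le2Z\calL Z .
\]
Divide by $\rho Z^2=\rho g\Phi$ and use \eqref{LZ} and \eqref{CS}:
\[
\partial_t\log\Phi\le\frac{2W}{Z}\,\Xi^{1/2}-\frac{\epsilon g'}{Tg}\,\Xi
\le\frac{g}{\epsilon g'}\,\frac{TW^2}{Z^2}.
\]
Since $Z\ge\tau+e$ and $Z^2\ge2(\tau+e)|\bu|^2$, we have
$TW^2/Z^2\le2n\chi$. Note that this bound does not involve the velocity.
It follows that, for almost every $t$,
\[
\frac{\dd}{\dd t}\log\max_{\Tn}\Phi
\le C\max_{\Tn}\frac{\vartheta\chi}{\epsilon}.
\]
Hence $\Phi\le C$ on $[0,t_*)$. By \eqref{sublinear}, $Z^2\le C(1+Z)$, so
$Z$ is bounded. Thus $\bu$ is bounded, and $(\tau,e)$ stays in a bounded
subset of $\{s\ge s_0\}$. By \eqref{H}, the solution stays in a compact set
of states.

\emph{Step 4: regularity.} Each component $\psi$ of $U$ solves a scalar
equation $\partial_t\psi-\DIV(\epsilon\nabla\psi)=\DIV\boldsymbol b$. By
Step~3, $\psi$ and $\boldsymbol b$ are bounded and $\epsilon$ lies between
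two positive constants. We apply three classical interior estimates on
$\Tn\times[t_*/2,t_*)$; each is uniform up to $t_*$.

First, the De Giorgi--Nash estimate \cite[Chap.~III, \S10]{LSU} bounds
$\psi$ in a parabolic H\"older space. So $\epsilon$ and $\boldsymbol b$,
which are smooth functions of $U$, are H\"older continuous. Second, the
Schauder estimate for equations in divergence form \cite[Chap.~IV]{Lieb}
then bounds $\nabla\psi$ in a H\"older space. Third, we write
\[
\partial_tU-\epsilon\Delta U=(\nabla\epsilon{\cdot}\nabla)U-\DIV F(U).
\]
The right-hand side is now H\"older continuous, and repeated use of the
Schauder estimates \cite[Chap.~IV]{LSU} bounds all derivatives of $U$.
Therefore $U(\cdot,t)$ converges smoothly to a field as $t\to t_*$, and the
solution can be continued. This contradiction proves \eqref{crit}.

If $\epsilon\ge\epsilon_0\vartheta\chi$, the integrand in \eqref{crit} is
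at most $1/\epsilon_0$, so $t_*=\infty$. The bounds on $\rho$ and $e$ come
from Step~3, and the entropy statements from \MIN\ and \LOC.
\end{proof}

\subsection{Ideal gas}
\begin{corollary}\label{C:ideal}
Consider \eqref{scalar} for an ideal gas with any $\gamma>1$.
\begin{enumerate}
\item[\textup{(i)}] If $\epsilon\ge\epsilon_0T$ with $\epsilon_0>0$, then
$t_*=\infty$ for all initial fields, in every dimension.
\item[\textup{(ii)}] If $\epsilon$ is constant and $t_*<\infty$, then
$\int_0^{t_*}\max_xT\,\dd t=\infty$.
\item[\textup{(iii)}] If $n=1$ and $\epsilon\ge\mu/\rho$ with a constant
$\mu>0$, then $t_*=\infty$ for all initial fields.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $\vartheta=1$, $c^2=\gamma(\gamma-1)e$ and $p\tau=(\gamma-1)e$, so
$\chi\le CT$. This gives (i) and (ii).

For (iii), we have $T/\epsilon\le p/(R\mu)$. It is thus enough to show that
$\max_xp$ is integrable on $(0,t_*)$ when $t_*<\infty$. For $f(s)=s$,
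\[
P_f\ge\frac{\epsilon|\partial_xp|^2}{\rho c^2T}
\ge\frac{R\mu}{\gamma}\,|\partial_x\log p|^2 .
\]
By concavity $\rho s\le C(1+\rho+E)$, and the integrals of $\rho$ and $E$
are conserved. Integrating \eqref{balance}, we find that
$\|\partial_x\log p\|_{L^2}^2$ is integrable on $(0,t_*)$. Since
$\int p\le(\gamma-1)\int E$, we also have
\[
\max_x\sqrt p\le\min_x\sqrt p+\tfrac12\int\sqrt p\,|\partial_x\log p|
\le C\big(1+\|\partial_x\log p\|_{L^2}\big).
\]
Squaring this inequality completes the proof.
\end{proof}

\begin{remark}
The coefficient in (i) may be constant up to any prescribed temperature, so
the usual regularization $\epsilon\Delta U$ has to be modified only at very
high temperatures. Diffusivities of size $\mu/\rho$, as in (iii), are used
in Sv\"ard's model \cite{Svard18}, whose compatibility with Harten's
entropies is observed there. See \cite{EEK} for a related large-data
result.
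\end{remark}

\section{Discussion}\label{S:discussion}
\subsection{What remains of uniqueness}
In \eqref{isocond}, take $\beta=0$, $\alpha=b/(\rho c^2)$ and
$\kappa=d\rho T$. By \eqref{thermo} and \eqref{vGk}, this gives
\begin{equation}\label{family}
\bj=d\,\nabla\rho+\frac{b-d}{c^2}\,\nabla p,\qquad \bk=d\rho T\nabla s,
\qquad \G{:}\nabla\bu\ge0,\qquad b,d\ge0 .
\end{equation}
These regularizations satisfy \LOC\ and \MIN\ for every equation of state,
with no relation between the pressure diffusivity $b$ and the entropy
diffusivity $d$. When $\lambda\equiv0$, they are the only isotropic
regularizations that satisfy \INT. Mass fluxes along the pressure gradient
already appear in the quasi-gas-dynamic equations \cite{Elizarova}.

The choice of \cite{GP} is $b=d$. For an ideal gas, it is singled out in
\eqref{family} by requiring that $\bj$ be a multiple of $\nabla\rho$. Under
that requirement, the energy flux postulated in \cite{GP} is a consequence
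of the entropy inequalities.

\subsection{Conclusions}
The local entropy inequalities are characterized in
Theorem~\ref{T:main} for all second-order fluxes and all equations of
state. Monotonicity of the total entropies is characterized for all fluxes
in one dimension, for isotropic fluxes in every dimension, and for all
linear fluxes when the gas is ideal. In the remaining cases we have only
the necessary conditions of Theorem~\ref{T:main}(ii) and the sufficient
condition \eqref{two}.

Theorem~\ref{T:global} provides a Galilean invariant regularization for
which existence, positivity, the minimum entropy principle and all the
generalized entropy inequalities hold for arbitrary smooth periodic data.
Its proof relies on the diffusion being scalar. It does not decide global
regularity for constant $\epsilon$, where we obtain only the criterion of
Corollary~\ref{C:ideal}(ii). Nor does it cover, for $n\ge2$, stresses that
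depend only on the symmetric part of $\nabla\bu$.

\appendix
\section{Thermodynamic identities}\label{S:app}
Since $\dd s=T^{-1}\dd e+pT^{-1}\dd\tau$, the Hessian of $s$ in the
variables $(\tau,e)$ is the quadratic form given by
\[
-s''=-\dd(1/T)\,\dd e-\dd(p/T)\,\dd\tau
=T^{-1}(\dd T\,\dd s-\dd p\,\dd\tau).
\]
The right-hand side is positive definite. Restricting it to $\dd s=0$ shows
that $\rho^2c^2:=-\partial_\tau p|_s$ is positive, so $(p,s)$ are local
coordinates. Restricting it to $\dd p=0$ shows that
$1/c_p:=\partial_s\log T|_p$ is positive.

The first identity in \eqref{thermo} restates the definitions of $\theta$
and $c_p$. The form $\dd(e+p\tau)=T\dd s+\tau\,\dd p$ is closed, so
$\partial_s\tau|_p=\partial_pT|_s=T\theta$, which gives the second
identity. If $\dd\tau=0$, the second identity gives
$\dd p=\rho^2c^2T\theta\,\dd s$. Inserting this in the first one, and
recalling that $1/c_v=\partial_s\log T|_\tau$, we obtain the third.

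Finally, the first two identities yield
$\dd T\,\dd s-\dd p\,\dd\tau=(\dd p)^2/(\rho c)^2+T(\dd s)^2/c_p$. Hence,
for any $f$ of class $C^2$, the Hessian of $f(s(\tau,e))$ satisfies
\begin{equation}\label{hess}
-\big(f(s)\big)''=\frac{f'(s)}{T\rho^2c^2}\,(\dd p)^2
+\Big(\frac{f'(s)}{c_p}-f''(s)\Big)(\dd s)^2 .
\end{equation}
This is the computation behind the criterion \eqref{gen} of \cite{HLLM}.

\end{document}
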